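\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\dd}{\partial\bar{\partial}}
\newcommand{\der}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
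\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Mod}{mod}

\title{Moduli of polyhedral K\"ahler metrics\\ and symmetric products of flat spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(X\) be a complete intersection of dimension \(n\geq2\) whose Picard group is generated by the hyperplane class. We consider polyhedral K\"ahler (PK) metrics on \(X\) with non-integer cone angles of any size, along a divisor with arbitrary singularities. We prove that such a metric either has few moduli or is pulled back from the \(n\)-th symmetric product of a flat sphere. It follows that a very general hypersurface of large degree in \(\CP^{n+1}\) carries no PK metric whose cone angles avoid the integer multiples of \(\pi\). For surfaces, every degree \(d\geq8\) is large enough. It also follows that a non-negatively curved PK metric on \(\CP^2\) with more than six moduli comes from a symmetric square.
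\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article is about the following two questions. Which projective manifolds carry flat K\"ahler metrics with cone singularities, and how many parameters can such metrics depend on?

In dimension one the answers are classical. Troyanov \cite{Tr} showed that every compact Riemann surface has a flat metric with prescribed cone points and angles, subject only to the Gauss--Bonnet formula. On the sphere, with angles less than \(2\pi\), these metrics form the complex hyperbolic moduli spaces of Deligne--Mostow \cite{DM} and Thurston \cite{Th}. Their dimension is unbounded.

The higher dimensional objects are the polyhedral K\"ahler (PK) metrics of Panov \cite{Pan}. Following de Borbon--Panov \cite{dBP21}, a PK metric on a complex manifold is a polyhedral metric, compatible with the topology, whose regular part is K\"ahler. The local structure of these metrics is worked out in \cite{Pan,dBP21}. The known examples come from quotients of tori, symmetric products of curves, the Dunkl connections of Couwenberg--Heckman--Looijenga \cite{CHL}, and branched covers of these.

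The global theory has so far concentrated on hyperplane arrangements and angles less than \(2\pi\). In that case existence is decided by a numerical criterion \cite{Pan,dBP25}. For real line arrangements, de Borbon and Veselov proved rigidity and finiteness; see \cite{Real}. We know of no earlier result that bounds the moduli, or obstructs existence on a projective manifold, when the divisor is arbitrary and angles on both sides of \(2\pi\) are allowed. The difficulty is that positive and negative curvature can then cancel, so nothing bounds the degree of the singular divisor.

\subsection{PK metrics with many moduli}

\begin{setting}\label{set}
\(X\) is \(\CP^n\) or a smooth complete intersection, of dimension \(n\geq2\), whose Picard group is generated by the hyperplane class \(H\). We write
\[K_X=kH,\qquad \delta=H^n .\]
The metric \(g\) is a PK metric on \(X\) with singular divisor \(D=\bigcup D_i\). Its cone angle along \(D_i\) is \(2\pi\alpha_i\), and we assume that \(\alpha_i\notin\Z\) for every \(i\).
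\end{setting}

Let \(U=X\setminus D\) and let \(V\) be the unitary local system of parallel holomorphic vector fields on \(U\).

\begin{definition}
The \textbf{period space} \(T\subset H^1(U,V)\) consists of the classes that vanish on \(U\cap B\) for every small ball \(B\) centred at a metric singularity of complex codimension one or two. We write \(m=\dim T\).
\end{definition}

For a flat sphere, this is the space in which Thurston's coordinates take values. In Section \ref{sec:def} we define the number of moduli \(\Mod(X,D)\) as the rank of a Kodaira--Spencer map. It bounds the number of moduli of any algebraic family in which the pair \((X,D)\), or the manifold \(X\) alone, is a very general member.

\begin{theorem}[Moduli and periods]\label{thm:periods}
In Setting \ref{set} we have \(\Mod(X,D)\leq m-1\).
\end{theorem}

A flat metric with cone points on \(\CP^1\) induces a PK metric on \(\Sym^n\CP^1=\CP^n\). This example is due to Gromov \cite[Section 2.2]{Pan}. We say that \(g\) \textbf{comes from a symmetric product} if it is the pull-back of such a metric by a finite morphism \(X\to\Sym^n\CP^1\). These metrics can have arbitrarily many moduli. Our main result is that no others can.

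\begin{theorem}[Symmetric products]\label{thm:main}
There is a constant \(C(n)\) with the following property. In Setting \ref{set}, if
\[m>C(n)\,(|k|+1)\,\delta\]
then \(g\) comes from a symmetric product.
\end{theorem}

The constant does not depend on the divisor or on the angles.

\subsection{Very general hypersurfaces}

A hypersurface of degree \(d\) has about \(d^{n+1}/(n+1)!\) moduli, while the bound in Theorem \ref{thm:main} is quadratic in \(d\). This obstructs the existence of PK metrics.

\begin{theorem}[Non-existence]\label{thm:hyp}
For every \(n\geq2\) there is \(d_0(n)\) such that the following holds for a very general hypersurface \(X\subset\CP^{n+1}\) of degree \(d\geq d_0(n)\).
\begin{itemize}
\item[(i)] Every PK metric on \(X\) with all \(\alpha_i\notin\Z\) comes from a symmetric product.
\item[(ii)] There is no PK metric on \(X\) all of whose cone angles lie outside \(\pi\Z\).
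\end{itemize}
When \(n=2\), item (ii) holds for every \(d\geq8\).
\end{theorem}

\begin{remark}
We do not prove that \(X\) has no PK metric at all. Two cases remain open: metrics with a cone angle in \(2\pi\Z\), and the existence of the finite morphisms in item (i). A non-integer condition is also assumed in the existence theorem of \cite{dBP21}. The constant \(C(n)\) comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Non-negatively curved metrics on \(\CP^n\)}

A PK metric is non-negatively curved if all \(\alpha_i<1\). The non-integer condition is then automatic.

\begin{theorem}\label{thm:cpn}
Let \(g\) be a non-negatively curved PK metric on \(\CP^n\), \(n\geq2\), that does not come from a symmetric product. Then \(\Mod(\CP^n,D)\) is bounded by a constant that depends only on \(n\). If \(n=2\) then \(\Mod(\CP^2,D)\leq6\).
\end{theorem}

\subsection{Outline of the article}

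\textbf{Section} \ref{sec:local} recalls the local structure of PK metrics and computes intersection numbers on a surface section of \(X\).

\medskip\noindent\textbf{Section} \ref{sec:hodge} states the Hodge theory that we need, including an index theorem with unitary coefficients.

\medskip\noindent\textbf{Section} \ref{sec:def} proves Theorem \ref{thm:periods}. The main point is that the holonomy cannot move while the angles stay fixed.

\medskip\noindent\textbf{Section} \ref{sec:ineq} proves the inequality on which everything rests. The singular divisor and the period space define two orthogonal classes in a Lorentzian space of \(\End V\)-valued forms. When \(m\) is large, both must be almost isotropic. This forces almost all self-intersections of \(D\) to be orthogonal crossings. The inequality is related to the Miyaoka--Yau inequality for arrangements \cite{dBP24,dBP26}. The way we use it is modelled on the rank bounds in Sylvester--Gallai theory \cite{DSW}.

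\medskip\noindent\textbf{Section} \ref{sec:mon} deduces that the holonomy permutes \(n\) orthogonal lines.

\medskip\noindent\textbf{Section} \ref{sec:sym} shows that the corresponding foliations are fibrations, and finishes the proofs.

\section{Local structure and intersection numbers}\label{sec:local}

We work in Setting \ref{set} throughout. By the Lefschetz theorems, \(X\) is simply connected, and \(b_2(X)=1\) if \(n\geq3\).

\subsection{Euler fields and holonomy}

We use the following facts from \cite[Section 6]{dBP21}.
\begin{itemize}
\item Near a smooth point of \(D\) on \(D_i=\{y=0\}\), the metric is the product of \(\C^{n-1}\) and a \(2\)-cone with flat coordinate \(w=y^{\alpha_i}\).
\item The metric strata are complex submanifolds with analytic closures. Along a stratum of codimension two, the metric is the product of \(\C^{n-2}\) and a PK cone metric on \(\C^2\).
\item Near every point \(x\) there is a holomorphic Euler field \(e_x\). It satisfies \(\nabla e_x=\Id\), and \(|e_x|\) is a constant multiple of the distance to \(x\).
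\end{itemize}

\begin{notation}
We write \(\theta\) for the identity of \(TU\), regarded as a closed holomorphic \(1\)-form with values in \(V\). Locally \(\theta=\nabla e_x\), so \([\theta]\in T\). In a parallel unitary frame the K\"ahler form is \(\omega=i\sum\theta^j\wedge\bar\theta^j\). We let \(D_i\in|d_iH|\) and set
\[M=\sum d_i,\qquad A=\sum\alpha_id_i .\]
A parallel holomorphic volume form vanishes to order \(\alpha_i-1\) along \(D_i\). Hence
\begin{equation}\label{eq:A}
A=k+M .
\end{equation}
\end{notation}

Let \(P\) be a parallel orthogonal projector. The corresponding summand of \(\omega\) is \(i\dd|Pe_x|^2\). The potential extends continuously over \(D\), because two local Euler fields differ by a parallel field. By Bedford--Taylor theory \cite[Chapter 3]{GZ}, intersection numbers of such forms on a subvariety are computed by integrating over any dense Zariski open subset of it. We use this without further comment, also on finite covers of \(X\).

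Let \(G\subset U(n)\) be the closure of the holonomy group. The group \(\pi_1(U)\) is generated by meridians. A meridian of \(D_i\) acts as a non-trivial complex reflection, whose root is the line normal to \(D_i\). We denote by \(P_i\) the orthogonal projector to this line. It is parallel near the smooth part of \(D_i\).

\begin{lemma}\label{lem:irred}
The group \(G\) is irreducible.
\end{lemma}

\begin{proof}
A simply connected compact manifold is not flat, so \(D\neq\emptyset\). Suppose that \(V=V_1\oplus V_2\) is a non-trivial orthogonal splitting, and write \(\omega=\omega_1+\omega_2\). We may assume that the root of \(D_1\) lies in \(V_1\). Let \(r\) be the rank of \(V_1\). The form \(\omega_1^r\wedge\omega_2^{n-r-1}\) restricts to zero on \(D_1\), and its intersection number with \(H\) is positive. This contradicts \(D_1\in|d_1H|\).
\end{proof}

\subsection{Nodes and vertices}

Let \(S\subset X\) be a general linear section of dimension two, with \(S=X\) if \(n=2\). The curves \(C_i=D_i\cap S\) are irreducible. By Zariski's theorem, \(\pi_1(S\setminus D)\to\pi_1(U)\) is surjective. The same holds for a general linear section of dimension one.

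Near a singular point of \(D\cap S\), the projection to the cone factor identifies \(S\) with an open subset of \(\C^2\). If the point is an ordinary double point, we call it a \textbf{node}. The cone is then a product of two \(2\)-cones \cite[Section 7.1]{dBP21}, so the two roots are orthogonal.

Any other singular point \(v\) is a \textbf{vertex}. By \cite[Theorem 1.7]{Pan}, there are coordinates at \(v\) in which the Euler field of the cone is
\[\lambda^{-1}(p\,x\,\partial_x+q\,y\,\partial_y),\]
where \(p\leq q\) are coprime positive integers and \(\lambda>0\). Each branch of \(D\cap S\) at \(v\) is \(\{y=0\}\), \(\{x=0\}\), or \(\{x^q=cy^p\}\) with \(c\neq0\). We give these branches the weights \(u=1/p\), \(1/q\) and \(1\) respectively.

\begin{notation}
Given real numbers \(z_i\), we write \(z_v=\sum z_iu\). The sum runs over the branches at \(v\), and \(i\) is the index of the component that contains the branch. We write \(a_v\) for this number when \(z_i=\alpha_i\), and \(b_v\) when \(z_i=1\). We also set
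\[\sigma_v=b_v-\frac1p-\frac1q .\]
In sums over vertices, \(p\), \(q\) and \(\lambda\) depend on \(v\).
\end{notation}

The parallel volume form of the cone has degree two under the Euler flow. This gives \cite[Theorem 1.9]{Pan}
\begin{equation}\label{eq:lambda}
2\lambda=pq\,(a_v-\sigma_v).
\end{equation}

\begin{lemma}\label{lem:sigma}
At every vertex \(a_v>\sigma_v\geq b_v/6\). If all \(\alpha_i<1\) then also \(a_v<5\sigma_v\).
\end{lemma}

\begin{proof}
The first inequality says that \(\lambda>0\). For the second, consider the ratio \((1/p+1/q)/b_v\).
\begin{itemize}
\item If \(p=q=1\), there are at least three branches, and the ratio is at most \(2/3\).
\item If \(p=1<q\), at least two branches have weight \(1\), and the ratio is at most \(3/4\).
\item If \(p\geq2\), at least one branch has weight \(1\). The ratio is at most \(7/10\), unless the germ is the cusp \(x^3=cy^2\), where it is \(5/6\).
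\end{itemize}
So \(b_v=6\sigma_v\) at a cusp, and \(b_v\leq4\sigma_v\) otherwise.

Suppose that all \(\alpha_i<1\). Then \(a_v<b_v\), and it remains to show that the angle of a cusp satisfies \(\alpha<5/6\). The local holonomy is generated by two reflections that satisfy the braid relation. Suppose that they have the same root, with projector \(P\). Then \(|Pe_v|=|x^3-cy^2|^{\alpha}|h|\) with \(h\) holomorphic and non-zero. Comparing degrees gives \(\lambda\geq6\alpha\), whereas \(\lambda=3\alpha-1/2\) by \eqref{eq:lambda}. So the roots are distinct. The braid relation then says that unit vectors along them have inner product of modulus \(1/(2\sin\pi\alpha)\). This number is less than \(1\), so \(\alpha<5/6\).
\end{proof}

\subsection{The weighted blow-up}

Let \(\widehat S\to S\) be the blow-up of all vertices with weights \((p,q)\). Its exceptional curves satisfy \(E_v^2=-1/pq\). The strict transforms of the branches at \(v\) are disjoint, and each has intersection number \(u\) with \(E_v\). Let \(\widehat C_i\) be the strict transform of \(C_i\), and set
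\[N_i=\widehat C_i^{\,2}-2\,\#\{\text{nodes of }C_i\}.\]
For any weights \(z\) and \(z'\) we have
\begin{equation}\label{eq:bezout}
\Big(\sum z_i\widehat C_i\Big)\cdot\Big(\sum z'_i\widehat C_i\Big)
=\delta\Big(\sum z_id_i\Big)\Big(\sum z'_id_i\Big)-\sum_vpq\,z_vz'_v .
\end{equation}

\begin{lemma}\label{lem:N}
The numbers \(N_i\) satisfy
\[\sum_i\alpha_i^2N_i=-\sum_v\lambda a_v,
\qquad
\sum_i|N_i|\leq(|k|+n)\,\delta M+\sum_vpq\,b_v^2 .\]
\end{lemma}

\begin{proof}
The local functions \(|P_ie_x|\), with \(x\in C_i\), glue to a function on an immersed tubular neighbourhood of \(\widehat C_i\). It vanishes to order \(\alpha_i\) along \(\widehat C_i\) and to order \(\lambda\) along \(E_v\). Elsewhere its logarithm is pluriharmonic. Therefore
\[\alpha_iN_i+\sum\lambda u=0,\]
where the sum runs over the branches of \(C_i\) at vertices. This gives the first formula, and shows that \(N_i\leq0\).

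The discrepancy of \(E_v\) is \(p+q-1\). If \(C_i\) has geometric genus \(g_i\), orbifold adjunction gives
\[N_i=2g_i-2-K_S\cdot C_i+\sum\big(1-(p+q)u\big).\]
Now \(K_S=(k+n-2)H\), there are at most \(M\) components, and \(p+q\leq pq\,b_v\). The second formula follows.
\end{proof}

\section{Hodge theory with unitary coefficients}\label{sec:hodge}

\subsection{Bounded forms}

Let \(Y\) be a projective manifold, \(\Delta\) a simple normal crossing divisor, and \(j:Y\setminus\Delta\to Y\) the inclusion. Let \(W\) be a unitary local system on \(Y\setminus\Delta\). The holomorphic sections of locally bounded norm form a vector bundle \(\mW\) on \(Y\), the Deligne extension.

Where \(\Delta=\{x_1\cdots x_r=0\}\), the bundle \(\mW\) has a frame of sections \(x^{\gamma}v\). Here \(v\) is a multivalued parallel section and \(\gamma\in[0,1)^r\). Let \(\tO^p(\mW)\) be the sheaf generated by the \(p\)-forms
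\[\frac{dx_I}{x_I}\wedge dx_J\otimes x^{\gamma}v\qquad\text{with }\gamma_i>0\text{ for all }i\in I .\]

\begin{fact}[Timmerscheidt \cite{Tim86,Tim87}]\label{fact:hodge}
The complex \(\tO^{\bullet}(\mW)\) resolves \(j_*W\), and its Hodge spectral sequence degenerates at \(E_1\). Give \(Y\setminus\Delta\) a complete K\"ahler metric of Poincar\'e type. Then the \(L^2\) de Rham and Dolbeault complexes resolve \(j_*W\) and \(\tO^p(\mW)\). Every class in \(H^*(Y,j_*W)\) has a unique \(L^2\) harmonic representative, and the harmonic forms of type \((p,q)\) represent \(H^q(\tO^p(\mW))\).
\end{fact}

The Lefschetz decomposition and the Hodge--Riemann relations hold for these harmonic forms, as on a compact K\"ahler manifold.

We call a form \textbf{tame} if it is closed and bounded in the Poincar\'e metric. Global sections of \(\tO^p(\mW)\) are tame, and so are products and conjugates of tame forms. Tame forms are \(L^2\), since the volume is finite. By completeness, the integral of a product of two tame forms depends only on their harmonic parts.

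Since \(\theta=\nabla e_x\) and \(|e_x|\) is bounded, \(\theta\) is a section of \(\tO^1(\mV)\) on any log resolution of \((X,D)\). In particular \([\theta]\neq0\), and \(\omega\) is tame.

\subsection{The index theorem}

Fix a resolution \(\overline S\to\widehat S\) on which the preimage of \(D\) has simple normal crossings. Let \(W\) be a real orthogonal local system on \(S\setminus D\). For tame real \((1,1)\)-forms with values in \(W\) we set
\[\la Z,Z'\ra=\frac1\delta\int_{S\setminus D}Z\wedge Z',\]
where the coefficients are paired by the inner product of \(W\). We represent \(H\) by the Fubini--Study form, so \(\la H,H\ra=1\).

\begin{lemma}\label{lem:index}
If \(\la Z,H\otimes w\ra=0\) for every global parallel section \(w\) of \(W\), then \(\la Z,Z\ra\leq0\).
\end{lemma}

\begin{proof}
Take Poincar\'e type K\"ahler forms \(\kappa\) whose classes on \(\overline S\) tend to \(H\). The harmonic part of \(Z\) is \(\kappa\otimes w_\kappa\) plus a primitive \((1,1)\)-form, where \(w_\kappa\) is parallel. So \(\la Z,Z\ra\leq|w_\kappa|^2\la\kappa,\kappa\ra\). The hypothesis and \(\la H,H\ra>0\) give \(w_\kappa\to0\).
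\end{proof}

\begin{notation}
Let \(C\) be one of the curves \(\widehat C_i\) or \(E_v\). Let \(s\) be a parallel section of \(W\) over a tubular neighbourhood of \(C\), with the preimage of \(D\) removed. The two branches at a node of \(C\) are treated separately. Choose a Chern form \(c_C\) of the divisor \(C\) supported in this neighbourhood. Then
\[[C,s]=c_C\otimes s\]
is a tame \((1,1)\)-form. These forms intersect as curves do, each intersection point being weighted by the inner product of the two sections there. In addition, the self-intersection of \([\widehat C_i,s]\) contains the term \(|s|^2N_i\), and that of \([E_v,s]\) is \(-|s|^2/pq\).
\end{notation}

\section{Deformations}\label{sec:def}

\subsection{The number of moduli}

We describe first order deformations by derivations of the field \(\C\). This standard device deforms all the algebraic data at once.

Let \(X^*=X\setminus\Sing D\). Cover it by affine open sets with \'etale coordinates in which \(D\) is empty or a coordinate hyperplane. A derivation \(\der\) of \(\C\) extends uniquely to a derivation \(\der_r\) of the \(r\)-th coordinate ring that kills the coordinates. The differences \(\xi_{rs}=\der_s-\der_r\) are vector fields tangent to \(D\). They define a class
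\[KS(\der)\in H^1(X^*,TX(-\log D)).\]

\begin{definition}
The \textbf{number of moduli} \(\Mod(X,D)\) is the rank of the linear map \(KS\).
\end{definition}

\begin{remark}\label{rmk:KS}
Suppose that \((X,D)\), or \(X\) alone, is the fibre at \(b\) of an algebraic family defined over a countable field, and that \(b\) is generic over that field. Every tangent vector at \(b\) is induced by a derivation \(\der\). Up to sign, \(KS(\der)\) gives the restriction to \(X^*\) of the usual Kodaira--Spencer class. This restriction loses nothing, because \(\Sing D\) has codimension at least two. So \(\Mod(X,D)\) is at least the rank of the Kodaira--Spencer map of the family.
\end{remark}

\subsection{Rigidity of the holonomy}

Let \(X'\to X\) be a log resolution that is an isomorphism over \(X^*\). Let \(D'\) and \(S'\) be the preimages of \(D\) and \(S\). As \(S\) is general, \(S'\) is smooth and transverse to \(D'\).

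Let \(\mV\) and \(\mE\) be the Deligne extensions of \(V\) and \(\End V\) to \(X'\). They are algebraic by GAGA. Along each component of \(D'\), the bundle \(\mV\) is filtered by the order of vanishing of the norm. The sheaf \(\mE\) consists of the endomorphisms that preserve these filtrations.

Cover \(X'\) by affine open sets. On each, choose \'etale coordinates adapted to \(D'\) and \(S'\), and a frame of \(\mV\) adapted to the filtrations. Let \(\der_r\) act on functions and on \(\mV\)-valued forms by killing the coordinates, their differentials and the frame. On \(\mV\) we can then write
\[\der_s-\der_r=\nabla_{\xi_{rs}}+\varphi_{rs}.\]
Here \(\xi_{rs}\) is tangent to \(D'\) and \(S'\), and \(\varphi_{rs}\) is a section of \(\mE\). The forms \(\dot\theta_r=\der_r\theta\) are sections of \(\tO^1(\mV)\). By Cartan's formula,
\begin{equation}\label{eq:cartan}
\dot\theta_s-\dot\theta_r=\nabla\big(\theta(\xi_{rs})\big)+\varphi_{rs}\theta .
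\end{equation}

\begin{proposition}\label{prop:iso}
The class \(\varphi\in H^1(X',\mE)\) vanishes.
\end{proposition}

\begin{proof}
The harmonic representative of \(\varphi\) is the adjoint \(\psi^*\) of a form \(\psi\in H^0(\tO^1(\mE))\). We show that \(\psi=0\) in four steps.

\emph{Step 1: \(\psi^*\wedge\theta\) has no harmonic part.} By degeneration, \(\nabla\) induces the zero map \(H^1(\mV)\to H^1(\tO^1(\mV))\). So \eqref{eq:cartan} gives \(\varphi\cup\theta=0\).

\emph{Step 2: \(\psi\wedge\psi=0\).} We have the identity
\[[\der_s-\der_r,\der_t-\der_s]=[\der_r,\der_s]+[\der_s,\der_t]-[\der_r,\der_t].\]
Each commutator on the right is \(\C\)-linear, so it is a covariant derivative plus a section of \(\mE\). Taking \(\mE\)-components shows that
\[[\varphi_{rs},\varphi_{st}]+\nabla_{\xi_{rs}}\varphi_{st}-\nabla_{\xi_{st}}\varphi_{rs}\]
is a coboundary. The last two terms are cup products with the class of \(\nabla\varphi\), which vanishes by degeneration. Hence \(\varphi\cup\varphi=0\) in \(H^2(\mE)\). The form \(\psi^*\wedge\psi^*\) is harmonic and represents this class, so it is zero.

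\emph{Step 3: \(\rho=i(\psi\wedge\psi^*+\psi^*\wedge\psi)\) has no harmonic part.} This argument is familiar from the theory of Higgs bundles. The form \(\rho\) is Hermitian and trace free. By Lemma \ref{lem:irred}, its harmonic part is primitive. By Step 2, \(\tr(\rho\wedge\rho)=0\) pointwise. The claim follows from the Hodge--Riemann relations.

\emph{Step 4.} For a tame \(V\)-valued \(2\)-form \(\beta\), let
\[Q(\beta)=\int_U\sum_j\beta^j\wedge\bar\beta^j\wedge\omega^{n-2}.\]
Step 1 gives \(Q(\psi^*\wedge\theta)=0\). Up to a non-zero factor, the integral of \(\theta^*\wedge\rho\wedge\theta\wedge\omega^{n-2}\) equals \(Q(\psi\wedge\theta)\pm Q(\psi^*\wedge\theta)\). So Step 3 gives \(Q(\psi\wedge\theta)=0\). As \(\psi\wedge\theta\) has type \((2,0)\), it vanishes.

In a parallel unitary frame, write \(\psi^i_j=\sum_l\psi^i_{lj}\theta^l\). We have just shown that \(\psi^i_{lj}=\psi^i_{jl}\). Up to a constant, the contraction of \(\psi^*\wedge\theta\) with \(\omega\) has components conjugate to
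\[\sum_l\psi^l_{li}=\sum_l\psi^l_{il}.\]
These are the coefficients of \(\tr\psi\). This is a holomorphic \(1\)-form on the simply connected manifold \(X'\), so it is zero. Thus \(\psi^*\wedge\theta\) is pointwise primitive for \(\omega\), and \(Q(\psi^*\wedge\theta)\) is a negative multiple of \(\int|\psi|^2\omega^n\). Therefore \(\psi=0\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:periods}}

By Proposition \ref{prop:iso}, we can add sections of \(\mE\) to the \(\der_r\) and assume that \(\varphi_{rs}=0\). The forms \(\nabla\dot\theta_r\) then glue to a global \(2\)-form. It lies in the image of the second differential of the spectral sequence, so it vanishes. Hence \((\dot\theta_r,\theta(\xi_{rs}))\) is a cocycle for the complex \(\tO^\bullet(\mV)\). It defines a class
\[c\in H^1(X',j_*V)\subset H^1(U,V).\]

\begin{lemma}\label{lem:cT}
The class \(c\) belongs to \(T\).
\end{lemma}

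\begin{proof}
The class is trivial near smooth points of \(D\). The metric is locally a product along each stratum of codimension two, and \(S\) meets every such stratum. So it is enough to prove triviality on \(S\), near a singular point \(x\) of \(D\cap S\). Let \(E\subset S'\) be the fibre over \(x\). If \(E\) is a point there is nothing to prove.

The norm of \(e_x\) vanishes on \(E\). So near \(E\), the restriction \(\theta|_{S'}\) is a logarithmic form whose coefficients are sections of \(\mV\) with norm vanishing on \(E\). The operators \(\der_r\) preserve this condition. Therefore, on a fine analytic cover, the forms \(\dot\theta_r|_{S'}\) have primitives \(F_r\) whose norms vanish on \(E\). Near \(E\), the class \(c\) is represented by the parallel sections \(\theta(\xi_{rs})-F_s+F_r\). Their norms vanish on \(E\), so they are zero.
\end{proof}

\begin{lemma}\label{lem:c0}
If \(c=0\) then \(KS(\der)=0\).
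\end{lemma}

\begin{proof}
There are sections \(f_r\) of \(\mV\) with \(\dot\theta_r=\nabla f_r\) and \(\theta(\xi_{rs})=f_s-f_r\). It is enough to show that the rational vector fields \(\theta^{-1}f_r\) are regular and tangent to \(D\) at a general point of each \(D_i\).

Regard \(\theta\) as a map \(TX'(-\log D')\to\mV\). Near such a point, its determinant is a unit times a power of the equation of \(D_i\). So
\[\der_r(\det\theta)/\det\theta=\tr(\theta^{-1}\nabla f_r)\]
is regular. Let \(\gamma>0\) be the fractional part of \(\alpha=\alpha_i\). In product coordinates we have
\[f_r=\sum h_j\,\partial_{x_j}+y^{\gamma}h\,\partial_w\]
with \(h_j\) and \(h\) holomorphic. The trace is \(\sum\partial_{x_j}h_j+\partial_w(y^\gamma h)\). If \(h\) has order \(l\) along \(D_i\), the last term has order exactly \(l+\gamma-\alpha\). Hence \(l+\gamma\geq\alpha\), and \(y^\gamma h\,\partial_w\) is a holomorphic multiple of \(y\,\partial_y\).
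\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
Take any \(m\) derivations. By Lemma \ref{lem:cT}, their classes lie in \(T\), which also contains \([\theta]\neq0\). So some non-trivial linear combination \(\der\) of them has \(c\in\C[\theta]\). After adding the same multiple of the identity of \(\mV\) to all the \(\der_r\), we have \(c=0\). By Lemma \ref{lem:c0}, \(KS(\der)=0\).
\end{proof}

\section{The main inequality}\label{sec:ineq}

We apply Lemma \ref{lem:index} to the local system of Hermitian endomorphisms of \(V\), with inner product \(\tr(PP')\). Let \(I=H\otimes\Id\), so that \(\la I,I\ra=n\). By Lemma \ref{lem:irred}, the form \(\la\cdot,\cdot\ra\) is negative semi-definite on \(I^\perp\). For \(Y\in I^\perp\) we write \(\|Y\|^2=-\la Y,Y\ra\).

At a vertex \(v\), let \(\Pi_v\) be the projector to the tangent space of the cone factor. It is parallel and has rank two.

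\subsection{The class of the period space}

\begin{lemma}\label{lem:Xi}
There is a tame Hermitian \((1,1)\)-form \(\Xi\) such that
\[\la\Xi,I\ra=m,\qquad\la\Xi,\Xi\ra\geq-m,\]
and \(\Xi\) is orthogonal to all the forms \([\widehat C_i,P_i]\) and \([E_v,\Pi_v]\).
\end{lemma}

\begin{proof}
Restriction embeds \(T\) in \(H^1(\overline S,j_*V)\). For harmonic \(V\)-valued forms \(\eta\) of type \((1,0)\) and \(\zeta\) of type \((0,1)\), set
\[\Xi_\eta=i\,\eta\wedge\eta^*,\qquad\Xi_\zeta=-i\,\zeta\wedge\zeta^*.\]
These are positive forms. Locally on \(\overline S\), both \(\eta\) and \(\zeta\) have bounded primitives \(F\). If \(P\) is a parallel projector, then \(\tr(P\,\Xi_\eta)\) and \(\tr(P\,\Xi_\zeta)\) have the continuous potentials \(|PF|^2\). So they can be restricted to curves, and pairing with \([C,P]\) is integration over the pull-back of \(C\) to \(\overline S\).

Suppose that \(\eta+\zeta\) represents a class in \(T\). It then has a single-valued primitive \(F\) near each singular point of \(D\cap S\). The function \(|F|^2\) is plurisubharmonic, so it is constant on each exceptional curve of \(\overline S\to S\). It is a potential for \(\tr\Xi_\eta+\tr\Xi_\zeta\), so both summands vanish on these curves.

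For each of the two types, this vanishing defines a linear space of harmonic forms. We have shown that the dimensions of the two spaces add up to at least \(m\). Choose \(m\) forms in total, orthonormal within each type for the norms \(\la\Xi_\eta,I\ra\) and \(\la\Xi_\zeta,I\ra\). Let \(\Xi\) be the sum of the corresponding forms. Then \(\la\Xi,I\ra=m\).

The exceptional curves contribute nothing to the pairing of \(\Xi\) with \([\widehat C_i,P_i]\) or \([E_v,\Pi_v]\). Along \(C_i\), the function \(|P_iF|\) vanishes, because \(P_iF\) is a bounded holomorphic or antiholomorphic section of a line with non-trivial monodromy. This proves the orthogonality.

It remains to estimate \(\la\Xi,\Xi\ra\). For two forms of type \((1,0)\) we have
\[\tr(\Xi_\eta\wedge\Xi_{\eta'})=-h\wedge\bar h,\qquad h=i\sum\eta^j\wedge\bar\eta'^j .\]
Lemma \ref{lem:index} with trivial coefficients gives \(\la h,\bar h\ra\leq|\la h,H\ra|^2\). The right hand side is \(1\) if \(\eta=\eta'\), and \(0\) for distinct members of our orthonormal set. The same holds for two forms of type \((0,1)\). For forms of different types,
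\[\tr(\Xi_\eta\wedge\Xi_\zeta)=\beta\wedge\bar\beta\geq0,\]
where \(\beta=\sum\eta^j\wedge\bar\zeta^j\) has type \((2,0)\). Adding up gives \(\la\Xi,\Xi\ra\geq-m\).
\end{proof}

\subsection{The class of the singular divisor}

\begin{definition}
We set
\[Z=\sum_i\alpha_i[\widehat C_i,P_i]+\sum_v\frac{pq\,a_v}{2}[E_v,\Pi_v].\]
\end{definition}

\begin{lemma}\label{lem:Z}
We have \(\la Z,I\ra=A\) and \(2\delta\la Z,Z\ra=\sum_vpq\,a_v\sigma_v\geq0\).
\end{lemma}

\begin{proof}
The first formula is clear. Nodes contribute nothing to \(\la Z,Z\ra\), because the two roots at a node are orthogonal. At a vertex, \(\tr(P_i\Pi_v)=1\) and \(\tr\Pi_v^2=2\). By Lemma \ref{lem:N},
\[\delta\la Z,Z\ra=\sum_v\Big(-\lambda a_v+pq\,a_v^2-\frac{pq\,a_v^2}{2}\Big).\]
Now substitute \eqref{eq:lambda} and use Lemma \ref{lem:sigma}.
\end{proof}

\begin{proposition}[Main inequality]\label{prop:ineq}
\begin{equation}\label{eq:main}
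\sum_vpq\,a_v\sigma_v\leq\frac{2\delta A^2}{m+n}.
\end{equation}
\end{proposition}

\begin{proof}
Let \(Z_0=Z-(A/n)I\) and \(\Xi_0=\Xi-(m/n)I\). Both lie in \(I^\perp\). By Lemmas \ref{lem:Xi} and \ref{lem:Z},
\[\la Z_0,\Xi_0\ra=-\frac{Am}{n},\qquad\|\Xi_0\|^2\leq\frac{m(m+n)}{n}.\]
The Cauchy--Schwarz inequality gives \(\|Z_0\|^2\geq A^2m/(n(m+n))\). Hence
\[\la Z,Z\ra=\frac{A^2}{n}-\|Z_0\|^2\leq\frac{A^2}{m+n}.\qedhere\]
\end{proof}

\begin{example}
Consider the PK metrics on \(\CP^n\) singular along the braid arrangement \cite{CHL,dBP25}. There are \(\binom{n+2}{3}\) vertices. They are triple points, so \(pq=\sigma_v=1\). One finds \(A=n(n+1)/2\) and \(\sum a_v=n^2(n+1)/2\). Thus \(m=1\), and equality holds in \eqref{eq:main}.
\end{example}

By Lemma \ref{lem:sigma} we have \(b_v^2\leq36\,a_v\sigma_v\). So \eqref{eq:main} implies
\begin{equation}\label{eq:few}
\sum_vpq\,b_v^2\leq\frac{72\,\delta A^2}{m+n}.
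\end{equation}

\section{Monomial holonomy}\label{sec:mon}

\begin{definition}
The holonomy is \textbf{monomial} if \(G\) permutes \(n\) mutually orthogonal lines \(L_1,\ldots,L_n\).
\end{definition}

Suppose that this is the case. A reflection in \(G\) either has one of the \(L_j\) as its root, or it has order two and exchanges two of the lines. We call the component \(D_i\) \textbf{axial} or \textbf{swapping} accordingly. The cone angle of a swapping component is an odd multiple of \(\pi\). By Lemma \ref{lem:irred} at least one component is swapping, which proves the following.

\begin{lemma}\label{lem:pi}
If the holonomy is monomial, then some cone angle is an odd multiple of \(\pi\).
\end{lemma}

We write \(M_{sw}\) and \(A_{sw}\) for the contributions of the swapping components to \(M\) and \(A\).

\subsection{Surfaces}

\begin{proposition}\label{prop:surf}
Suppose that \(n=2\) and that the holonomy is not monomial. Then
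\[m+2\leq12\,(k+M)\qquad\text{and}\qquad m+2\leq72\,(1+k/M)^2 .\]
If moreover all \(\alpha_i<1\), then \(m\leq7\).
\end{proposition}

\begin{proof}
Identify \(\CP^1\) with the unit sphere of \(\R^3\), so that orthogonal lines become antipodal points. Let \(W\) be the representation of \(G\) on trace free symmetric \(3\times3\) matrices. A non-zero invariant matrix would have a simple eigenvalue, and \(G\) would preserve the corresponding pair of orthogonal lines. So \(W\) has no invariants.

If the root of \(D_i\) corresponds to \(x\in S^2\), let \(s_i=xx^t-\Id/3\). All these sections have the same norm, and at a node the two sections agree. By Lemma \ref{lem:index}, the form \(\sum z_i[\widehat C_i,s_i]\) has non-positive square. By \eqref{eq:bezout}, this means that
\begin{equation}\label{eq:spin}
\delta\Big(\sum z_id_i\Big)^2\leq\sum_vpq\,z_v^2 .
\end{equation}
We use three choices of weights, and recall that \(A=k+M\).
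\begin{itemize}
\item Take \(z_i=\sqrt{\alpha_i}\). The left hand side of \eqref{eq:spin} is at least \(\delta A\), and \(z_v^2\leq a_vb_v\leq6a_v\sigma_v\). So \eqref{eq:main} gives \(m+2\leq12A\).
\item Take \(z_i=1\). Then \eqref{eq:few} gives \(m+2\leq72A^2/M^2\).
\item If all \(\alpha_i<1\), take \(z_i=\alpha_i\). Then \(a_v^2<5a_v\sigma_v\), and \eqref{eq:main} gives \(m+2<10\).\qedhere
\end{itemize}
\end{proof}

\subsection{Measures on orthogonal pairs}

A graph without isolated vertices whose adjacency matrix has only one positive eigenvalue is complete multipartite \cite{Sm}. We need a version of this fact for measures.

\begin{lemma}\label{lem:measure}
Let \(\nu\) be a symmetric probability measure on \(\CP^{n-1}\times\CP^{n-1}\), supported on pairs of orthogonal lines, with marginal \(\mu\). Suppose that
\[\nu(f\otimes f)\leq\mu(f)^2\]
for every continuous real function \(f\). Then there are mutually orthogonal non-zero subspaces \(V_1,\ldots,V_r\), with \(r\geq2\), whose union contains every line in the support of \(\mu\). They are permuted by the stabilizer of \(\mu\) in \(U(n)\).
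\end{lemma}

\begin{proof}
The quadratic form \(\mu(f)^2-\nu(f\otimes f)\) is non-negative on bounded Borel functions. Let \(B\) and \(B'\) be open sets of positive measure whose union contains no orthogonal pair. The form vanishes on \(1_B/\mu(B)-1_{B'}/\mu(B')\), so this function lies in its kernel. That is,
\[\frac{\nu(B\times\cdot)}{\mu(B)}=\frac{\nu(B'\times\cdot)}{\mu(B')}.\]
For \(x\) in the support of \(\mu\), let \(\nu_x\) be this probability measure for any small ball \(B\) around \(x\). It is concentrated on the lines in the support of \(\mu\) that are orthogonal to \(x\). Moreover \(\nu_x=\nu_y\) whenever \(x\) and \(y\) are not orthogonal.

Consider the equivalence relation on the support generated by non-orthogonality. If there were only one class, then \(\nu_x\) would be concentrated on lines orthogonal to themselves. So there are at least two classes, and we let the \(V_j\) be their spans.
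\end{proof}

\subsection{Arbitrary dimension}

Consider a sequence of metrics as in Setting \ref{set}, in a fixed dimension \(n\), such that
\begin{equation}\label{eq:seq}
\frac{m}{(|k|+1)\,\delta}\to\infty .
\end{equation}
We omit the index of the sequence, and pass to subsequences freely.

The space \(T\) injects in the cohomology of a general curve section with its \(\delta M\) points on \(D\) removed. The genus of this curve is \(1+(k+n-1)\delta/2\), so \(m\leq n\,\delta\,(|k|+n+1+M)\). It follows that \(M/(|k|+n)\to\infty\), and \(A/M\to1\) by \eqref{eq:A}. By \eqref{eq:few} and Lemma \ref{lem:N},
\begin{equation}\label{eq:eps}
\epsilon=\frac{1}{\delta M^2}\Big(\sum_vpq\,b_v^2+\sum_i|N_i|\Big)\to0 .
\end{equation}

\begin{proposition}\label{prop:monomial}
Far enough along the sequence the holonomy is monomial. The lines \(L_j\) can be chosen so that \(M_{sw}/M\to0\).
\end{proposition}

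\begin{proof}
Identify a fibre of \(V\) with \(\C^n\). The root of \(D_i\) determines a \(G\)-orbit in \(\CP^{n-1}\). Let \(\mu_i\) be the invariant probability measure on it, and let \(\mu=M^{-1}\sum d_i\mu_i\).

In the same way, a node with an ordering of its branches determines an orbit of orthogonal pairs. Let \(\nu\) be the sum of the invariant probability measures on all these orbits, divided by \(\delta M^2\). Apply \eqref{eq:bezout} to \(\widehat C_i\cdot\sum_j\widehat C_j\) for each \(i\). It shows that the marginal of \(\nu\) differs from \(\mu\) by a measure of total variation at most \(\epsilon\).

Let \(f\) be a real polynomial in the entries of the projector to a line. To a line \(L\), attach the function \(s(L):h\mapsto f(hL)\) on \(G\). These functions span a finite dimensional orthogonal representation \(W\subset L^2(G)\), and \(s\) is equivariant. If \(L\) is the root of \(D_i\), the invariant part of \(s_i=s(L)\) is the constant \(\mu_i(f)\). Apply Lemma \ref{lem:index} to \(\sum[\widehat C_i,s_i]\), after subtracting its projection to the forms \(H\otimes w\). We obtain
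\[\nu(f\otimes f)\leq\mu(f)^2+\epsilon\sup f^2 .\]
By \eqref{eq:eps}, the weak limits \(\mu_\infty\) and \(\nu_\infty\) satisfy the hypotheses of Lemma \ref{lem:measure}. Let \(V_1,\ldots,V_r\) be the resulting subspaces, and let \(K\) be the stabilizer of \(\mu_\infty\).

The groups \(G\) eventually lie in any given neighbourhood of \(K\). By the theorem of Montgomery--Zippin \cite{MZ}, they are conjugated into \(K\) by elements that tend to the identity. So \(G\) permutes \(r\geq2\) orthogonal subspaces that converge to the \(V_j\). Since \(G\) is irreducible, these subspaces span \(\C^n\) and are permuted transitively. Some reflection \(h\) moves one of them to another. The rank one map \(h-\Id\) is injective on that subspace, so all the subspaces are lines.

Thus the holonomy is monomial, and \(\mu_\infty\) is supported on the limits of the \(L_j\). The roots of the swapping components stay at a fixed distance from the \(L_j\). Hence their \(\mu\)-measure, which is \(M_{sw}/M\), tends to zero.
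\end{proof}

A swapping component of small degree could still have a large angle. The next lemma controls this.

\begin{lemma}\label{lem:Asw}
With the same lines, \(A_{sw}/M\to0\).
\end{lemma}

\begin{proof}
Let \(Y_1=Z/A\) and \(Y_2=M^{-1}\sum[\widehat C_i,P_i]\). Each pairs to \(1\) with \(I\), is orthogonal to \(\Xi\), and has square at least \(-\epsilon\). By Lemma \ref{lem:Xi},
\[\|Y_j-\Xi/m\|^2\leq\epsilon+1/m .\]
Hence \(\|Y_1-Y_2\|\to0\).

Scale \(g\) so that \(\la\omega,H\ra=1\). If \(n\geq3\), this means that \([\omega]=H\). Locally write \(\omega=\sum\omega_j\) according to the lines, and let \(\Theta\) be the diagonal form with entries \(\omega_j\). It is globally defined, with \(\la\Theta,\Theta\ra=0\) and \(\la\Theta,I\ra=1\). So \(\|\Theta-I/n\|^2=1/n\), and therefore
\[\la\Theta,Y_1-Y_2\ra\to0 .\]

Exceptional curves and axial components contribute nothing to this pairing. Suppose that \(D_i\) swaps \(L_1\) and \(L_2\). Then \(\tr(P_i\Theta)=(\omega_1+\omega_2)/2\), and \(\omega_1+\omega_2\) restricts to a rank one summand of \(\omega|_{D_i}\). Hence
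\[\la\Theta,[\widehat C_i,P_i]\ra=\frac1{2\delta}\int_{D_i}(\omega_1+\omega_2)\wedge\omega^{n-2}=\frac{d_i}{2(n-1)} .\]
We conclude that \(A_{sw}/A-M_{sw}/M\to0\), and the lemma follows.
\end{proof}

\section{Symmetric products}\label{sec:sym}

In Sections \ref{sec:fi} and \ref{sec:exist} the holonomy is monomial. Choosing one of the \(n\) lines defines a connected cover of \(U\) of degree \(n\). Let \(\widetilde X\to X\) be its extension to a normal finite cover. On \(\widetilde X\) there is a tautological line \(L_1\), and the component \(\theta^1\) of \(\theta\) defines a foliation. A \textbf{first integral} is a non-constant rational function on \(\widetilde X\) that is constant along its leaves.

\subsection{From a first integral to a symmetric product}\label{sec:fi}

\begin{lemma}\label{lem:sym}
If there is a first integral, then \(g\) comes from a symmetric product.
\end{lemma}

\begin{proof}
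By Stein factorization there is a rational map \(f:\widetilde X\dashrightarrow C\) to a smooth curve, whose general fibres are irreducible and tangent to the foliation. Suppose that \(f\) is undefined at a point over \(x\in X\). Then every general fibre has a branch through that point. The component \(e_x^1\) of the Euler field is a primitive of \(\theta^1\). Its norm is constant along each of these branches, so it is zero on them. As there are uncountably many branches, \(e_x^1\) vanishes identically, which is absurd. Thus \(f\) is a morphism.

The closed form \(\omega_1=i\theta^1\wedge\bar\theta^1\) descends to a flat metric on a Zariski open subset of \(C\). Take a disc transverse to a component of one of the remaining fibres. On it \(f=y^r\), and \(|\theta^1|=|y|^{\beta-1}|h|\,|dy|\) with \(\beta>0\) and \(h\) a unit. So the metric on \(C\) has a cone point of angle \(2\pi\beta/r\).

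Send \(x\in X\) to the images under \(f\) of the \(n\) points over it. This defines a morphism \(X\to\Sym^nC\). Since \(\omega=\sum\omega_j\), it pulls the product metric back to \(g\). In particular it is surjective. As \(X\) is simply connected, \(C=\CP^1\). As \(X\) has Picard number one, the morphism is finite.
\end{proof}

\subsection{Existence of a first integral}\label{sec:exist}

We treat infinite and finite holonomy separately. The first case rests on the following result.

\begin{fact}[\cite{ACM,BW}; see also \cite{CP}]\label{fact:aff}
A Zariski dense representation of the fundamental group of a quasi-projective manifold in \(\mathrm{Aff}(\C)\) factors through a morphism to an orbifold curve.
\end{fact}

\begin{lemma}\label{lem:infinite}
If \(G\) is infinite, then there is a first integral.
\end{lemma}

\begin{proof}
The line \(L_1\) has infinite monodromy, and \([\theta^1]\neq0\) because \([\theta]\neq0\). So the affine monodromy of a primitive of \(\theta^1\) is Zariski dense. On a general fibre of the morphism given by Fact \ref{fact:aff}, the primitive is single-valued. It is holomorphic and bounded there, hence locally constant.
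\end{proof}

The second case uses an argument of Castelnuovo--de Franchi type. Let \(V'\) be \(V\), its complex conjugate, or any Galois conjugate of \(V\) if \(G\) is finite. It is again unitary and monomial, with lines \(L'_j\). For an axial component \(D_i\), let \(\gamma_i\in(0,1)\) be the non-zero exponent of \(\mV'\) along \(D_i\).

\begin{lemma}\label{lem:wedge}
Let \(\eta\in H^0(X',\tO^1(\mV'))\) and suppose that \(\eta^1\wedge\theta^1\neq0\). Then
\[\sum_{D_i\ \mathrm{axial}}\gamma_id_i\leq n\,A_{sw}.\]
If all swapping components have angle \(\pi\), the right hand side can be replaced by \(0\).
\end{lemma}

\begin{proof}
Let \(Y\to X\) be the normal Galois cover on which the lines are labelled, and let \(N\) be its degree. Write \(\eta^1=\sum h_j\theta^j\). Some \(h_j\) with \(j\neq1\) is non-zero. It is a section of a unitary flat line bundle, with moderate growth. So its divisor, which has real coefficients, is numerically trivial on a resolution of \(Y\). We intersect this divisor with \(\beta=\omega_2\wedge\cdots\wedge\omega_n\).

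For a prime divisor \(\Delta\) on the resolution, we have
\[0\leq\beta\cdot\Delta\leq\Vol(\Delta)=\int_\Delta\omega^{n-1}/(n-1)! .\]
The contributions are as follows.
\begin{itemize}
\item If \(\Delta\) is exceptional, or axial with a root other than \(L_1\), then \(\beta\cdot\Delta=0\).
\item If \(\Delta\) is axial over \(D_i\) with root \(L_1\), then \(\beta\cdot\Delta=\Vol(\Delta)\). Near \(\Delta\) we have \(\eta^1=d(y^{\gamma_i}F)\) with \(F\) holomorphic, and \(\theta^j\) is tangential. So \(h_j\) has order at least \(\gamma_i\). These divisors have total volume \((N/n)\Vol(D_i)\).
\item If \(\Delta\) lies over a swapping \(D_i\), it has a local equation \(t\) with \(y=t^2\). Then \(\partial_w=(2\alpha_i)^{-1}t^{1-2\alpha_i}\partial_t\), and \(\eta^1\) is regular. So \(h_j\) has a pole of order at most \(2\alpha_i-1\). These divisors have total volume \((N/2)\Vol(D_i)\).
\item Along any other divisor, \(h_j\) is regular.
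\end{itemize}
Since \(\Vol(D_i)\) is proportional to \(d_i\), we obtain
\[\frac1n\sum_{\mathrm{axial}}\gamma_id_i\leq\sum_{\mathrm{swapping}}\Big(\alpha_i-\frac12\Big)d_i .\qedhere\]
\end{proof}

\begin{lemma}\label{lem:CdF}
Suppose that \(m\geq3\). Suppose also that \(\eta^1\wedge\theta^1=0\) for every form \(\eta\) as in Lemma \ref{lem:wedge}, both for \(V'\) and for its complex conjugate. Then there is a first integral.
\end{lemma}

\begin{proof}
Conjugation does not change the dimension of cohomology, so \(\dim H^1(X',j_*V')\geq3\). By Fact \ref{fact:hodge}, one of the two local systems has two independent forms \(\eta\) and \(\eta'\). Their first components are independent as well, since the lines are permuted transitively. So \(\eta'^1=h\,\eta^1\) for a non-constant rational function \(h\) on \(\widetilde X\). Both forms are closed, so \(dh\wedge\theta^1=0\).
\end{proof}

\begin{lemma}\label{lem:finite}
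If \(G\) is finite, \(m\geq3\) and \(M-M_{sw}>2\pi n\,A_{sw}\), then there is a first integral.
\end{lemma}

\begin{proof}
For axial \(D_i\), the number \(\zeta_i=e^{2\pi i\alpha_i}\) is a root of unity different from \(1\). The product of \(|1-\zeta_i^\tau|\) over its Galois conjugates is a positive integer. So the average of these numbers is at least \(1\). Hence there is a Galois automorphism \(\tau\) with
\[\sum_{\mathrm{axial}}d_i\,|1-\zeta_i^\tau|\geq M-M_{sw}.\]
For \(V'=V^\tau\) we have \(|1-\zeta_i^\tau|\leq2\pi\min(\gamma_i,1-\gamma_i)\). So the inequality of Lemma \ref{lem:wedge} fails both for \(V'\) and for its complex conjugate. Now apply Lemma \ref{lem:CdF}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:hyp} and \ref{thm:cpn}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If no constant works, there is a sequence of metrics satisfying \eqref{eq:seq}, none of which comes from a symmetric product. By Proposition \ref{prop:monomial} and Lemma \ref{lem:Asw}, some member of the sequence has monomial holonomy, \(m\geq3\) and \(M-M_{sw}>2\pi n\,A_{sw}\). It has a first integral by Lemma \ref{lem:infinite} or Lemma \ref{lem:finite}. This contradicts Lemma \ref{lem:sym}.
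\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By the Lefschetz and Noether--Lefschetz theorems, \(X\) is as in Setting \ref{set}, with \(\delta=d\) and \(k=d-n-2\). Let \(g\) be a PK metric on it with all \(\alpha_i\notin\Z\). Apply Remark \ref{rmk:KS} to the family of all hypersurfaces of degree \(d\). Together with Theorem \ref{thm:periods}, it gives
\[m\geq\binom{d+n+1}{n+1}-(n+2)^2+1 .\]
For large \(d\) this exceeds \(C(n)(|k|+1)\delta\), which proves (i). A metric that comes from a symmetric product has monomial holonomy, so (ii) follows from Lemma \ref{lem:pi}.

Now let \(n=2\) and \(d\geq8\), and suppose that no cone angle lies in \(\pi\Z\). By Lemma \ref{lem:pi} the holonomy is not monomial. Apply the first bound of Proposition \ref{prop:surf} if \(M\leq2k\), and the second if \(M\geq2k+1\). With \(k=d-4\), we get
\[\binom{d+3}{3}-13\leq m+2\leq\max\Big\{36k,\ 72\Big(\frac{3k+1}{2k+1}\Big)^2\Big\}.\]
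For \(d=8\) the left hand side is \(152\) and the right hand side is less than \(151\). For \(d\geq9\) the right hand side is \(36(d-4)\), which is again smaller than the left hand side. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpn}]
Theorems \ref{thm:periods} and \ref{thm:main} give \(\Mod(\CP^n,D)<(n+2)\,C(n)\).

Let \(n=2\) and suppose that \(\Mod(\CP^2,D)\geq7\). Then \(m\geq8\), so the holonomy is monomial by Proposition \ref{prop:surf}. All swapping components have angle \(\pi\). If there is an axial component, then Lemmas \ref{lem:wedge} and \ref{lem:CdF} with \(V'=V\) give a first integral. By Lemma \ref{lem:sym}, \(g\) comes from a symmetric product, contrary to assumption.

Otherwise all cone angles are \(\pi\). Let \(\eta\) be a form as in Lemma \ref{lem:wedge}, for \(V\) or its conjugate. Near a smooth point of \(D\), the metric is a quotient of \(\C^2\) by a reflection of order two, so the \(g\)-norm of \(\eta\) is bounded there. Thus \(|\eta|^2\) extends to a plurisubharmonic function on \(\CP^2\). It is constant, so \(\eta\) is parallel. By Schur's lemma, each of the two spaces of forms has dimension at most one. Hence \(m\leq2\), a contradiction.
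\end{proof}

\end{document}
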